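\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\trans}{\mathsf{T}}

\title[Strong $q$-log-concavity of subgroup numbers]{Strong $q$-log-concavity of the subgroup numbers of finite abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\alpha_\lambda(k;q)$ be the polynomial that counts, at a prime $q=p$, the subgroups of order $p^k$ in an abelian $p$-group of type $\lambda$. Our main result is that these polynomials are strongly $q$-log-concave in $k$ for every partition $\lambda$. This answers a question going back to Butler's work of 1987, whose elementary abelian case is the $q$-log-concavity of the $q$-binomial coefficients. We then find all cases of equality, and we extend the inequality to pairs of groups and to shifted products. Finally, we give a short geometric proof of a Schur positivity in three alphabets, which contains the theorem of Chern and Shi on the $d$-Hoggatt polynomials.
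\end{abstract}

\maketitle

\section{Introduction}

For real polynomials $f(q)$ and $g(q)$, we write $f\ge_q g$ when no coefficient of $f-g$ is negative. A sequence $(a_k)$ of such polynomials is \emph{$q$-log-concave} if $a_k^2\ge_q a_{k-1}a_{k+1}$ for every $k$. Following Sagan~\cite{Sag1992}, it is \emph{strongly $q$-log-concave} if
\begin{align*}
	a_ka_l\ge_q a_{k-1}a_{l+1}
\end{align*}
whenever $k\le l$. Reversing these inequalities defines ordinary and strong \emph{$q$-log-convexity}.

The model example is a row of $q$-binomial coefficients. Its strong $q$-log-concavity was proved by Butler~\cite{But1990}, Krattenthaler~\cite{Kra1989}, and Sagan~\cite{Sag1992}, and Krattenthaler obtained the two-row inequality
\begin{align}\label{eq:Kra}
	\qbinom{n}{k}_q\qbinom{m}{l}_q\ge_q \qbinom{n}{k-1}_q\qbinom{m}{l+1}_q \qquad (n\ge m,\ k\le l).
\end{align}
Chen, Wang, and Yang~\cite{CWY2010} carried strong $q$-log-concavity over to the $q$-Narayana numbers. After work of Liu and Mao~\cite{LM2026}, Chern and Shi~\cite[Theorems~1.3 and 1.4]{CS2026} recently extended it to the $q$-analogs of all $d$-Hoggatt numbers. In each of these families, an entry is a principal specialization of a single rectangular Schur function.

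The subject began, however, with a different generalization of the $q$-binomial coefficients. Given a prime $p$ and a partition $\lambda$ of $n$, the abelian $p$-group of \emph{type} $\lambda$ is
\begin{align*}
	G_\lambda:=\mathbb{Z}/p^{\lambda_1}\mathbb{Z}\oplus \mathbb{Z}/p^{\lambda_2}\mathbb{Z}\oplus\cdots.
\end{align*}
There is a polynomial $\alpha_\lambda(k)=\alpha_\lambda(k;q)$, independent of $p$, whose value at $q=p$ is the number of subgroups of order $p^k$ in $G_\lambda$. We call these polynomials the \emph{subgroup numbers}. The type $(1^n)$ gives $\qbinom{n}{k}_q$, and the type $(2^m)$ gives the $q$-trinomial coefficients of Andrews and Baxter~\cite{AB1987}. In general, the subgroup numbers are the coefficients of a modified Hall--Littlewood polynomial in two variables; see \cite{But1994}.

In 1987, Butler~\cite{But1987} deduced from the positivity of the Kostka--Foulkes polynomials that
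\begin{align*}
	\alpha_\lambda(k)\ge_q \alpha_\lambda(k-1)\qquad (1\le k\le n/2).
\end{align*}
Other proofs were found by Stehling~\cite{Ste1992} and Takegahara~\cite{Tak1998}. The question of whether this unimodality can be upgraded to $q$-log-concavity goes back to the same paper of Butler; see also the survey of Stanley~\cite{Sta1989}. The results on $q$-binomial coefficients quoted above settled it for elementary abelian groups. To the best of our knowledge, the general case has remained open. We answer it in the strong form, and this is the main result of the paper.

\begin{theorem}\label{thm:main1}
	Let $\lambda$ be a partition of $n$. The sequence $\big(\alpha_\lambda(k)\big)_{0\le k\le n}$ is strongly $q$-log-concave. Moreover, for $0<k<n$, the equality
	\begin{align*}
		\alpha_\lambda(k)^2=\alpha_\lambda(k-1)\alpha_\lambda(k+1)
	\end{align*}
	holds if and only if $n-\lambda_1<k<\lambda_1$.
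\end{theorem}

The theorem concerns the $2\times 2$ minors of a Toeplitz matrix, and it does not extend to larger minors. Indeed, the type $(2)$ gives the sequence $1,1,1$, whose Toeplitz matrix has a $3\times 3$ minor equal to $-1$. Thus the result cannot come from total positivity.

Instead, we argue by induction on two groups at once, a strategy that Sagan~\cite{Sag1992} used for triangular arrays. For a nonempty partition $\lambda$, let $\lambda^-$ be obtained by lowering one copy of its largest part by $1$ and reordering. The \emph{truncations} of $\lambda$ are the members of the chain
\begin{align*}
	\cT(\lambda):=\{\lambda,\lambda^-,(\lambda^-)^-,\ldots,\varnothing\}.
\end{align*}
For instance, the type of $\{g\in G_\lambda\colon p^eg=0\}$ is a truncation of $\lambda$ for every $e\ge 0$. We put $\alpha_\lambda(k)=0$ when $k<0$ or $k>|\lambda|$.

\begin{theorem}\label{thm:main2}
	Let $\nu$ and $\mu$ be truncations of the same partition, and let $r\ge 1$. For all integers $i$ and $j$ with $i\le j$ and $|\nu|-i\ge |\mu|-j$,
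	\begin{align*}
		\alpha_\nu(i)\alpha_\mu(j-r)\ge_q \alpha_\nu(i-r)\alpha_\mu(j).
	\end{align*}
\end{theorem}

The choice $\nu=(1^n)$, $\mu=(1^m)$, and $r=1$ recovers \eqref{eq:Kra}. The choice $i=j$ shows that if the truncations of a partition are listed by increasing size, then all $2\times 2$ minors of the triangle formed by their subgroup numbers lie in $\mathbb{N}[q]$.

When the two indices are far apart, the smaller product in Theorem~\ref{thm:main1} may also be multiplied by a power of $q$.

\begin{theorem}\label{thm:main3}
	Let $\lambda$ be a partition and let $t\ge 0$. If $l-k+1\ge \lambda_1+\cdots+\lambda_t$, then
	\begin{align*}
		\alpha_\lambda(k)\alpha_\lambda(l)\ge_q q^{2t}\alpha_\lambda(k-1)\alpha_\lambda(l+1).
	\end{align*}
\end{theorem}

For $\lambda=(1^n)$, $0<k\le l<n$, and $t=l-k+1$, the two sides have the same degree, so the exponent $2t$ cannot be raised in general.

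Our last result returns to the Hoggatt family. For $d\ge 1$ and an alphabet $X$, put
\begin{align*}
	\cH_X(q):=\sum_{k\ge 0}s_{(d^k)}(X)q^k,
\end{align*}
where $s_{(d^k)}$ is the Schur function of the rectangle with $k$ rows and $d$ columns. The specialization to $n$ ones is the $n$-th \emph{$d$-Hoggatt polynomial}. The central theorem of Chern and Shi~\cite[Theorem~1.2]{CS2026} is that these polynomials are strongly $q$-log-convex. It rests on the case of the following statement in which $C$ is a single variable \cite[Theorem~5.1 and Lemma~6.3]{CS2026}, proved there by a long analysis of Littlewood--Richardson coefficients. Here $\oplus$ denotes the union of disjoint alphabets.

\begin{theorem}\label{thm:main4}
	Let $d\ge 1$, and let $A$, $B$, and $C$ be disjoint alphabets. Every coefficient of the power series
	\begin{align*}
		\cH_{A\oplus B\oplus C}(q)\,\cH_B(q)-\cH_{A\oplus B}(q)\,\cH_{B\oplus C}(q)
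	\end{align*}
	is a nonnegative integer combination of products $s_\kappa(A)s_\eta(B)s_\theta(C)$.
\end{theorem}

\textbf{Outline of the paper.} Section~\ref{sec:prelim} collects the recurrences for subgroup numbers. In Section~\ref{sec:positivity}, we combine them into a positive recurrence for an auxiliary family of determinants and obtain Theorem~\ref{thm:main2}. Theorems~\ref{thm:main1} and \ref{thm:main3} are deduced in Section~\ref{sec:concavity}. Section~\ref{sec:Hoggatt}, which can be read independently, contains the proof of Theorem~\ref{thm:main4}.

\section{Preliminaries on subgroup numbers}\label{sec:prelim}

Parts of a partition beyond its length are taken to be $0$. We write
\begin{align*}
	\widehat{\lambda}:=(\lambda_2,\lambda_3,\ldots)
\end{align*}
for the partition left after deleting the largest part of $\lambda$. Thus $\widehat{\varnothing}=\varnothing$, and $|\widehat{\lambda}|=|\lambda|-\lambda_1$ in all cases.

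The chain $\cT(\lambda)$ contains exactly one partition of each size from $0$ to $|\lambda|$. If $\mu,\nu\in\cT(\lambda)$ and $|\mu|\le|\nu|$, then $\mu\in\cT(\nu)$, and in particular $\mu_1\le\nu_1$. Deleting the largest part sends one such chain into another.

\begin{lemma}\label{le:hat}
	If $\rho\in\cT(\lambda)$, then $\widehat{\rho}\in\cT(\widehat{\lambda})$.
\end{lemma}

\begin{proof}
	By induction on $|\lambda|-|\rho|$, it is enough to treat $\rho=\lambda^-$. If $\lambda_1>\lambda_2$, then $\lambda_1-1$ is a largest part of $\rho$, so $\widehat{\rho}=\widehat{\lambda}$. If $\lambda_1=\lambda_2$, then $\rho$ still has a part $\lambda_1$, and deleting it leaves $\widehat{\rho}=(\widehat{\lambda})^-$.
\end{proof}

The next lemma is known; the recurrences are due to Stehling~\cite{Ste1992}. We include the short proof.

\begin{lemma}\label{le:rec}
	Let $\lambda$ be a nonempty partition of $n$. For every integer $k$,
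	\begin{align}
		\alpha_\lambda(k)&=\alpha_\lambda(n-k),\label{eq:sym}\\
		\alpha_\lambda(k)&=\alpha_{\lambda^-}(k)+q^{n-k}\alpha_{\widehat{\lambda}}(k-\lambda_1),\label{eq:rec-1}\\
		\alpha_\lambda(k)&=\alpha_{\lambda^-}(k-1)+q^{k}\alpha_{\widehat{\lambda}}(k).\label{eq:rec-2}
	\end{align}
\end{lemma}

\begin{proof}
	Fix a prime $p$. Taking annihilators matches the subgroups of order $p^k$ in $G_\lambda$ with the subgroups of order $p^{n-k}$ in its character group, which is isomorphic to $G_\lambda$. This gives \eqref{eq:sym} at $q=p$.

	Next, write $G_\lambda=\langle c\rangle\oplus G'$, where $c$ has order $p^{\lambda_1}$ and $G'$ has type $\widehat{\lambda}$. The subgroup $\langle pc\rangle\oplus G'$ has type $\lambda^-$, so it contains $\alpha_{\lambda^-}(k;p)$ subgroups of order $p^k$. Any other subgroup $H$ of order $p^k$ projects onto $\langle c\rangle$. Hence $H':=H\cap G'$ has order $p^{k-\lambda_1}$, and
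	\begin{align*}
		H=\langle c+g\rangle+H'
	\end{align*}
	for a unique coset $g+H'$ in $G'/H'$. Conversely, since $p^{\lambda_1}G'=0$, each choice of $H'$ and of a coset produces a subgroup of order $p^k$ that meets $G'$ in $H'$. There are $p^{n-k}$ cosets, and \eqref{eq:rec-1} follows at $q=p$.

	By induction on $n$, this also shows that the counts are polynomial in $p$. As $p$ is arbitrary, \eqref{eq:sym} and \eqref{eq:rec-1} are identities of polynomials. Replacing $k$ by $n-k$ in \eqref{eq:rec-1} and applying \eqref{eq:sym} to all three terms gives \eqref{eq:rec-2}.
\end{proof}

For the empty partition, $\alpha_\varnothing(0)=1$ and all other values vanish. It follows inductively from \eqref{eq:rec-1} that $\alpha_\lambda(k)$ lies in $\mathbb{N}[q]$ and has constant term $1$ for $0\le k\le|\lambda|$. In the formulas below, a negative power of $q$ only ever multiplies the zero polynomial.

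\begin{lemma}\label{le:full}
	For all partitions $\mu$ and $\nu$ and every integer $k$,
	\begin{align}
		\alpha_\mu(k)&=\sum_{\rho\in\cT(\mu)}q^{|\rho|-k}\,\alpha_{\widehat{\rho}}(k-\rho_1),\label{eq:full-1}\\
		\alpha_\nu(k)&=\sum_{\sigma\in\cT(\nu)}q^{k-|\nu|+|\sigma|}\,\alpha_{\widehat{\sigma}}(k-|\nu|+|\sigma|).\label{eq:full-2}
	\end{align}
\end{lemma}

\begin{proof}
	Apply \eqref{eq:rec-1}, respectively \eqref{eq:rec-2}, repeatedly to the first term on its right-hand side, until the empty partition is reached. The remaining term is the summand indexed by $\varnothing$, because $q^{a}\alpha_\varnothing(b)=\alpha_\varnothing(b)$ when $a=\pm b$.
\end{proof}

\section{Positivity of an auxiliary family of determinants}\label{sec:positivity}

Throughout this section, we fix $r\ge 1$. For partitions $\nu,\mu$ and integers $i,j$, define
\begin{align}\label{eq:Delta-def}
	\Delta(\nu,i;\mu,j):=\alpha_\nu(i)\alpha_\mu(j-r)-\alpha_\nu(i-r)\alpha_\mu(j).
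\end{align}
The \emph{gaps} of the quadruple $(\nu,i;\mu,j)$ are the integers
\begin{align}\label{eq:gaps}
	u:=j-i,\qquad\qquad v:=(|\nu|-i)-(|\mu|-j).
\end{align}
They satisfy $v-u=|\nu|-|\mu|$. We call the quadruple \emph{admissible} if $\nu$ and $\mu$ are truncations of the same partition and both gaps are nonnegative. In this language, Theorem~\ref{thm:main2} asserts that $\Delta\ge_q 0$ on admissible quadruples.

Two identities are needed. The first one exchanges the roles of the two groups.

\begin{lemma}\label{le:reflect}
	We have
	\begin{align}\label{eq:reflect}
		\Delta(\nu,i;\mu,j)=\Delta(\mu,|\mu|-j+r;\nu,|\nu|-i+r).
	\end{align}
	If the quadruple on the left has gaps $(u,v)$, then the one on the right has gaps $(v,u)$.
\end{lemma}

\begin{proof}
	Apply \eqref{eq:sym} to each of the four factors in \eqref{eq:Delta-def}. The assertion on the gaps follows from \eqref{eq:gaps}.
\end{proof}

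The second identity is the heart of the argument. A single step of \eqref{eq:rec-1} on $\nu$ places an extra factor $q^r$ on the negative term of $\Delta$. The complete expansion \eqref{eq:full-1} of $\mu$ places the same factor on the positive term. After both operations, we are left with determinants of the original kind.

\begin{lemma}\label{le:key}
	For $\nu\ne\varnothing$,
	\begin{align}\label{eq:key}
		\Delta(\nu,i;\mu,j)=\Delta(\nu^-,i;\mu,j)+\sum_{\rho\in\cT(\mu)}q^{|\nu|-i+|\rho|-j+r}\,\Delta(\widehat{\nu},i-\nu_1;\widehat{\rho},j-\rho_1).
	\end{align}
\end{lemma}

\begin{proof}
	Using \eqref{eq:rec-1} for $\alpha_\nu(i)$ and $\alpha_\nu(i-r)$, we find that
	\begin{align*}
		&\Delta(\nu,i;\mu,j)-\Delta(\nu^-,i;\mu,j)\\
		&\qquad=q^{|\nu|-i}\big(\alpha_{\widehat{\nu}}(i-\nu_1)\alpha_\mu(j-r)-q^{r}\alpha_{\widehat{\nu}}(i-\nu_1-r)\alpha_\mu(j)\big).
	\end{align*}
	By \eqref{eq:full-1},
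	\begin{align*}
		\alpha_\mu(j-r)&=\sum_{\rho\in\cT(\mu)}q^{|\rho|-j+r}\,\alpha_{\widehat{\rho}}(j-\rho_1-r),\\
		q^r\alpha_\mu(j)&=\sum_{\rho\in\cT(\mu)}q^{|\rho|-j+r}\,\alpha_{\widehat{\rho}}(j-\rho_1).
	\end{align*}
	The two sums carry the same powers of $q$. Substituting them and collecting the terms with the same $\rho$ yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
	Let $(\nu,i;\mu,j)$ be admissible with gaps $(u,v)$. We use induction on $|\nu|+|\mu|$. The reflection \eqref{eq:reflect} preserves both this quantity and admissibility, so we may assume that $|\nu|\ge|\mu|$. Then $\mu\in\cT(\nu)$ and $v\ge u\ge 0$.

	\textit{Case 1: $\nu=\varnothing$.} Here $\mu=\varnothing$ as well. The product $\alpha_\varnothing(i-r)\alpha_\varnothing(j)$ is nonzero only if $i=r$ and $j=0$, which contradicts $i\le j$. Hence $\Delta(\nu,i;\mu,j)\ge_q 0$.

	\textit{Case 2: $v=0$.} Here $u=0$ too, so $i=j$ and $|\nu|=|\mu|$. A chain of truncations has only one member of each size, so $\nu=\mu$ and $\Delta(\nu,i;\mu,j)=0$.

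	\textit{Case 3: $\nu\ne\varnothing$ and $v\ge 1$.} We check that every quadruple on the right-hand side of \eqref{eq:key} is admissible. In $(\nu^-,i;\mu,j)$, both partitions belong to $\cT(\nu)$, and the gaps are $(u,v-1)$. Next, let $\rho\in\cT(\mu)\subseteq\cT(\nu)$. By Lemma~\ref{le:hat}, both $\widehat{\nu}$ and $\widehat{\rho}$ belong to $\cT(\widehat{\nu})$. The gaps of $(\widehat{\nu},i-\nu_1;\widehat{\rho},j-\rho_1)$ are
	\begin{align*}
		u+(\nu_1-\rho_1)\qquad\text{and}\qquad v+(|\mu|-|\rho|),
	\end{align*}
	and these are nonnegative because $\rho_1\le\nu_1$ and $|\rho|\le|\mu|$. In all these quadruples, the total size of the two partitions is less than $|\nu|+|\mu|$. The inductive hypothesis therefore applies to each term of \eqref{eq:key}, and $\Delta(\nu,i;\mu,j)\ge_q 0$.
\end{proof}

\begin{example*}
	Let $\nu=\mu=(2,2)$, whose subgroup numbers are $1$, $1+q$, $1+q+q^2$, $1+q$, $1$. Take $r=1$, $i=2$, and $j=3$. The first term on the right-hand side of \eqref{eq:key} is $q^2+q^3$. The truncations $\rho=(2,2)$, $(2,1)$, and $(1,1)$ contribute $q^4$, $q^3$, and $q^2$, while the other two contribute $0$. This agrees with
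	\begin{align*}
		(1+q+q^2)^2-(1+q)^2=2q^2+2q^3+q^4.
	\end{align*}
\end{example*}

\section{Strong $q$-log-concavity of subgroup numbers}\label{sec:concavity}

\subsection{Proof of Theorem~\ref{thm:main1}}

Let $k\le l$. Theorem~\ref{thm:main2} with $\nu=\mu=\lambda$, $r=1$, $i=k$, and $j=l+1$ reads
\begin{align*}
	\alpha_\lambda(k)\alpha_\lambda(l)\ge_q\alpha_\lambda(k-1)\alpha_\lambda(l+1),
\end{align*}
which is the strong $q$-log-concavity.

It remains to decide when $D:=\alpha_\lambda(k)^2-\alpha_\lambda(k-1)\alpha_\lambda(k+1)$ vanishes. Both $D$ and the condition $n-\lambda_1<k<\lambda_1$ are invariant under $k\mapsto n-k$, so we assume $0<k\le n/2$. Subtracting \eqref{eq:rec-1} at $k-1$ from \eqref{eq:rec-2} at $k$ gives
\begin{align*}
	\delta(k):=\alpha_\lambda(k)-\alpha_\lambda(k-1)=q^k\alpha_{\widehat{\lambda}}(k)-q^{n-k+1}\alpha_{\widehat{\lambda}}(k-1-\lambda_1).
\end{align*}
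Replacing $k$ by $k+1$, we also have
\begin{align*}
	\delta(k+1)=q^{k+1}\alpha_{\widehat{\lambda}}(k+1)-q^{n-k}\alpha_{\widehat{\lambda}}(k-\lambda_1),
\end{align*}
and
\begin{align*}
	D=\alpha_\lambda(k)\delta(k)-\alpha_\lambda(k-1)\delta(k+1).
\end{align*}

Suppose that $k>n-\lambda_1=|\widehat{\lambda}|$. Then $\lambda_1>n-k\ge k$, so all four values of $\alpha_{\widehat{\lambda}}$ above vanish, and $D=0$.

Suppose instead that $k\le n-\lambda_1$. Since $\alpha_{\widehat{\lambda}}(k)$ has constant term $1$ and $n-k\ge k$, the lowest term of $\delta(k)$ is $q^k$. The polynomial $\delta(k+1)$ is divisible by $q^k$, and its coefficient of $q^k$ is at most $0$. As $\alpha_\lambda(k)$ and $\alpha_\lambda(k-1)$ have constant term $1$, the coefficient of $q^k$ in $D$ is at least $1$. Hence $D\ne 0$.\qed

\subsection{Proof of Theorem~\ref{thm:main3}}

Put
\begin{align*}
	\Psi_t(\nu,i;\mu,j):=\alpha_\nu(i)\alpha_\mu(j-1)-q^{2t}\alpha_\nu(i-1)\alpha_\mu(j).
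\end{align*}
We claim that $\Psi_t(\nu,i;\mu,j)\ge_q 0$ whenever $\nu,\mu\in\cT(\lambda)$ and both gaps \eqref{eq:gaps} are at least $\lambda_1+\cdots+\lambda_t$. The theorem is the case $\nu=\mu=\lambda$, $i=k$, and $j=l+1$.

For $t=0$, the claim is Theorem~\ref{thm:main2}. Let $t\ge 1$, and assume the claim for $t-1$ and all partitions. We expand $\alpha_\nu$ by \eqref{eq:full-2} and $\alpha_\mu$ by \eqref{eq:full-1}. With $i_\sigma:=i-|\nu|+|\sigma|$, this gives
\begin{align*}
	\Psi_t(\nu,i;\mu,j)=\sum_{\sigma\in\cT(\nu)}\sum_{\rho\in\cT(\mu)}q^{i_\sigma+|\rho|-j+1}\,\Psi_{t-1}(\widehat{\sigma},i_\sigma;\widehat{\rho},j-\rho_1).
\end{align*}
By Lemma~\ref{le:hat}, the partitions $\widehat{\sigma}$ and $\widehat{\rho}$ are truncations of $\widehat{\lambda}$. If the original gaps are $(u,v)$, then the new gaps are
\begin{align*}
	u-\rho_1+(|\nu|-|\sigma|)\qquad\text{and}\qquad v-\sigma_1+(|\mu|-|\rho|).
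\end{align*}
Since $\rho_1,\sigma_1\le\lambda_1$, both are at least $\lambda_2+\cdots+\lambda_t$, which is the sum of the first $t-1$ parts of $\widehat{\lambda}$. Thus every summand has nonnegative coefficients, and the claim follows.\qed

\subsection{Arbitrary finite abelian groups}

Evaluating at primes leads to the log-concavity of the rank numbers of every abelian subgroup lattice.

\begin{corollary}
	Let $G$ be a finite abelian group, and let $w_k$ be the number of subgroups of $G$ whose order has exactly $k$ prime factors, counted with multiplicity. Then $w_k^2\ge w_{k-1}w_{k+1}$ for all $k\ge 1$.
\end{corollary}

\begin{proof}
	A subgroup of $G$ is the direct sum of its Sylow subgroups. Hence $\sum_k w_kx^k$ is a product of polynomials $\sum_k\alpha_\lambda(k;p)x^k$, one for each prime $p$ dividing $|G|$. By Theorem~\ref{thm:main1}, each factor has positive log-concave coefficients. This property is preserved under products; see \cite{Sta1989}.
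\end{proof}

\begin{remark*}
	We do not know whether Theorem~\ref{thm:main2} remains true when $\mu$ is only assumed to be the type of a subgroup of $G_\nu$.
\end{remark*}

\section{Schur positivity for the $d$-Hoggatt series}\label{sec:Hoggatt}

In this section, $E:=\mathbb{C}^d$ and $K:=\mathrm{SL}(E)$. We write $S_\lambda$ for the Schur functor and $\lambda^\trans$ for the conjugate of $\lambda$. The module $S_\lambda E$ has a nonzero $K$-invariant exactly when $\lambda=(l^d)$ for some $l\ge 0$, and it is then the trivial module.

Fix a partition $\lambda$ with at most $2d$ parts, and set
\begin{align*}
	\pi:=(\lambda_1,\ldots,\lambda_d),\qquad \tau:=(\lambda_{d+1},\ldots,\lambda_{2d}),\qquad e:=\lambda_d-\lambda_{d+1},
\end{align*}
together with $U:=S_\pi E\otimes S_\tau E$. For finite-dimensional $K$-modules $M$ and $N$, define
\begin{align*}
	m_\lambda(M,N):=\dim\big((M\boxtimes N)\otimes S_\lambda(E\oplus E)\big)^{K\times K}.
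\end{align*}
We first evaluate this number when $N$ is trivial.

\begin{lemma}\label{le:m-exact}
	We have
	\begin{align*}
		m_\lambda(M,\mathbb{C})=(e+1)\dim(M\otimes U)^K.
	\end{align*}
\end{lemma}

\begin{proof}
	In the decomposition
	\begin{align*}
		S_\lambda(E\oplus E)=\bigoplus_{\kappa\subseteq\lambda}S_{\lambda/\kappa}E\boxtimes S_\kappa E,
	\end{align*}
	only the shapes $\kappa=(l^d)$ with $l\le\lambda_d$ have invariants under the second copy of $K$. If $l<\lambda_{d+1}$, then $\lambda/\kappa$ has a column with more than $d$ cells, so $S_{\lambda/\kappa}E=0$. For each of the $e+1$ values $\lambda_{d+1}\le l\le\lambda_d$, the diagram $\lambda/\kappa$ consists of the shapes $\pi-(l^d)$ and $\tau$, which share no row or column. Then $S_{\lambda/\kappa}E\cong U$ as a $K$-module.
\end{proof}

For general $N$, we obtain an upper bound by restricting sections on a Grassmannian to orbits with diagonal stabilizer. Orbits of this kind are familiar from the doubling method of Piatetski-Shapiro and Rallis~\cite{GPR1987}.

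Let $\mathrm{Gr}$ be the Grassmannian of $d$-dimensional subspaces of $E\oplus E$, with tautological subbundle $\cR$ and quotient bundle $\cQ$. The \emph{Borel--Weil theorem}~\cite[Chapter~4]{Wey2003} states that for weakly decreasing $a,b\in\mathbb{Z}^d$,
\begin{align}\label{eq:BW}
	H^0(\mathrm{Gr},S_a\cQ\otimes S_b\cR)=\begin{cases}
		S_{(a,b)}(E\oplus E), & \text{if $a_d\ge b_1$},\\
		0, & \text{otherwise}.
	\end{cases}
\end{align}

\begin{lemma}\label{le:m-bound}
	We have
	\begin{align*}
		m_\lambda(M,N)\le(e+1)\dim(M\otimes N\otimes U)^K.
	\end{align*}
\end{lemma}

\begin{proof}
	Let $\delta_1$ and $\delta_2$ be the sections of $\det\cQ$ given by the determinants of the maps $E\oplus 0\to\cQ$ and $0\oplus E\to\cQ$. The Schubert divisor $\{\delta_1=0\}$ is irreducible, and $\delta_2$ does not vanish at its point $E\oplus 0$. Its complement consists of the graphs
	\begin{align*}
		\Gamma_T:=\{(Tw,w)\colon w\in E\}\qquad (T\in\operatorname{End}E).
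	\end{align*}
	On this chart, $\delta_2/\delta_1=\det(-T)$, and $(g,h)\in K\times K$ acts by $T\mapsto gTh^{-1}$.

	For $c=1,\ldots,e+1$, let $Z_c$ be the divisor of $\delta_2-(-c)^d\delta_1$. It has no component in $\{\delta_1=0\}$, and it meets the chart in the smooth hypersurface $\det T=c^d$. This hypersurface is the orbit of $\Gamma_{cI}$. Thus the divisors $Z_c$ are reduced, no two of them share a component, and the orbit of $\Gamma_{cI}$ is dense in $Z_c$. The stabilizer of $\Gamma_{cI}$ is the diagonal copy of $K$, and it acts on the fibers of $\cQ$ and $\cR$ as on $E$.

	By \eqref{eq:BW}, the number $m_\lambda(M,N)$ is the dimension of the space of $(K\times K)$-invariant sections of $(M\boxtimes N)\otimes S_\pi\cQ\otimes S_\tau\cR$. The value of such a section $s$ at $\Gamma_{cI}$ lies in $(M\otimes N\otimes U)^K$. It is therefore enough to show that $s=0$ when all $e+1$ of these values vanish.

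	In that case, invariance forces $s$ to vanish on every $Z_c$. Hence $s$ is divisible by $\prod_{c=1}^{e+1}(\delta_2-(-c)^d\delta_1)$, and the quotient is a section of $(M\boxtimes N)\otimes S_a\cQ\otimes S_\tau\cR$ with $a=\pi-((e+1)^d)$. Since $a_d=\lambda_{d+1}-1<\tau_1$, this quotient is zero by \eqref{eq:BW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
	The power of $q$ only records the total degree, so we put $q=1$. For $g\in \mathrm{SU}(d)$, the dual Cauchy identity gives
	\begin{align*}
		\prod_{x\in X}\det(1+xg)=\sum_\lambda s_{\lambda^\trans}(X)\operatorname{tr}(g\mid S_\lambda E).
	\end{align*}
	Integrating against the Haar probability measure retains the shapes $\lambda=(l^d)$, so that
	\begin{align*}
		\cH_X(1)=\int_{\mathrm{SU}(d)}\prod_{x\in X}\det(1+xg)\,dg.
	\end{align*}
	Now write each of the two products in the theorem as an integral over pairs $(g,h)$, as in Ginibre's method of duplicate variables~\cite{Gin1970}. In both integrals, a letter $x$ of $A$ contributes $\det(1+xg)$, and a letter $x$ of $B$ contributes $\det(1+x(g\oplus h))$. A letter $x$ of $C$ contributes $\det(1+xg)$ to the first and $\det(1+xh)$ to the second.

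	We expand each alphabet by the dual Cauchy identity. The coefficient of $s_{\mu^\trans}(A)s_{\lambda^\trans}(B)s_{\nu^\trans}(C)$ in the difference is $0$ if $\lambda$ has more than $2d$ parts, and otherwise equals
	\begin{align*}
		m_\lambda(S_\mu E\otimes S_\nu E,\mathbb{C})-m_\lambda(S_\mu E,S_\nu E).
	\end{align*}
	This integer is nonnegative by Lemmas~\ref{le:m-exact} and \ref{le:m-bound}.
\end{proof}

Specializing $A$, $B$, and $C$ to $n-m+1$ ones, $m-1$ ones, and a single one, respectively, recovers the strong $q$-log-convexity of the $d$-Hoggatt polynomials.

\end{document}
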